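\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Euler equations with singular nonlocal interactions]{Global solutions of the one-dimensional compressible Euler equations with singular alignment and singular interaction potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global finite-energy solutions, for large data with vacuum, of the one-dimensional compressible Euler equations with singular nonlocal forces. The alignment weight may behave like $|x|^{-a}$ for any $0\le a<3$, which includes the fractional Euler-alignment system of every order. The potential may have a logarithmic singularity of either sign and, if the alignment is singular enough, a Riesz singularity. Polytropic and general pressure laws are treated together. Below an explicit exponent $a_*>2$, the data need only have finite mass, second moment, and energy; for $a\ge a_*$ we assume some regularity of the initial density. The solutions satisfy the local energy inequality and, for locally integrable weights, the entropy inequalities generated by all convex functions of at most quadratic growth.
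\end{abstract}

\keywords{Euler-alignment system, singular kernels, Riesz potentials, large data, finite energy, compensated compactness.}
\maketitle

\section{Introduction}

In hydrodynamic descriptions of swarms, the influence of one individual on another is often taken to blow up as their distance tends to zero. This paper studies such singular interactions for the compressible Euler equations (CEEs)
\begin{equation}\label{1.1}
\begin{cases}
\rho_t+m_x=0,\\
m_t+\big(\frac{m^2}{\rho}+P(\rho)\big)_x=\lambda m-\rho\,W'*\rho+\displaystyle\int_\R\varpi(x-y)\big(\rho(x)m(y)-\rho(y)m(x)\big)\dd y
\end{cases}
\end{equation}
on $\R^2_+=(0,\infty)\times\R$. Here $\rho\ge0$ is the density, $m=\rho u$ is the momentum, and $\lambda\in\R$. We set $u=0$ on the vacuum.

The potential $W\in C^2(\R\setminus\{0\})$ is even and satisfies, for some $b\in[0,1)$ and $b'\in[1,2)$,
\begin{itemize}
\item[$(\mathcal W_b)$] $|W''(x)|\le C(1+|x|^{-2-b})$ for $x\neq0$, and $W(x)\ge-C|x|^{b'}$ for $|x|\ge1$.
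\end{itemize}
The class $(\mathcal W_0)$ contains $x^2$, $\pm|x|^c$ for $0<c<2$, $\pm\log|x|$, and their sums. For $b>0$, the Riesz potentials $\pm|x|^{-b}$ are included as well.

The weight $\varpi\ge0$ is even, measurable, and bounded on $\{|x|\ge1\}$. It satisfies one of the following conditions:
\begin{itemize}
\item[$(\mathcal K_0)$] (weakly singular) $\varpi\in L^1(-1,1)$;
\item[$(\mathcal K_a)$] (strongly singular) $C^{-1}|x|^{-a}\mathbf 1_{\{|x|\le r_0\}}\le\varpi(x)\le C|x|^{-a}$ for $0<|x|\le1$, where $1\le a<3$ and $0<r_0\le1$.
\end{itemize}

\subsection*{The equation of state}
We allow the same pressures as \cite{CCYZ}. Either $P=\kappa\rho^\gamma$ with $\kappa>0$ and $\gamma>1$, in which case we put $\gamma_1=\gamma_2=\gamma$, or:
\begin{itemize}
\item[$(\mathcal H)$] $P\in C^1([0,\infty))\cap C^4((0,\infty))$, with $P'>0$ and $2P'+\rho P''>0$ for $\rho>0$. There are $1<\gamma_2\le\gamma_1<3$ and $\kappa_1,\kappa_2,\epsilon_0>0$ such that, for $0\le i\le4$,
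\begin{align*}
P&=\kappa_1\rho^{\gamma_1}(1+\mathcal P_1),&|\mathcal P_1^{(i)}|&\le C\rho^{\gamma_1-1-i}&&\text{for small }\rho,\\
P&=\kappa_2\rho^{\gamma_2}(1+\mathcal P_2),&|\mathcal P_2^{(i)}|&\le C\rho^{-\epsilon_0-i}&&\text{for large }\rho.
\end{align*}
\end{itemize}
We always write $\gamma=\gamma_2$. Let
$e(\rho)=\int_0^\rho P(r)r^{-2}\dd r$ and $k(\rho)=\int_0^\rho\sqrt{P'(r)}\,r^{-1}\dd r$. Then
\begin{equation}\label{1.2}
\frac P\rho\asymp P'\asymp e\asymp k^2\asymp\begin{cases}\rho^{\gamma_1-1}&\text{for }\rho\le1,\\ \rho^{\gamma-1}&\text{for }\rho\ge1.\end{cases}
\end{equation}

\subsection*{Initial data}
We prescribe $(\rho,m)|_{t=0}=(\rho_0,m_0)$, where $\rho_0\ge0$, $m_0=\rho_0u_0$, and
\begin{equation}\label{1.3}
\int_\R\rho_0\big(1+x^2+u_0^2+e(\rho_0)\big)\dd x<\infty .
\end{equation}
The total mass is denoted by $M$.

\subsection*{Main objectives of the paper}
Carrillo-Chen-Yuan-Zatorska \cite{CCYZ} obtained global finite-energy entropy solutions of \eqref{1.1} for $W=-|x|+\frac{x^2}2$ and bounded $\varpi$. They remarked that $\varpi=|x|^{-a}$ is admissible if $a<\frac{\gamma-1}\gamma$. We extend their existence theorem to all $a<3$ and to logarithmic and Riesz potentials. We also prove the local energy inequality, which is not part of their notion of solution.

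\subsection*{The state of the art}
Bounded entropy solutions of CEEs without forces were constructed in \cite{DiP,DCL,LPT,LPS} for polytropic gases and in \cite{CL} for general pressures. The finite-energy theory is due to LeFloch-Westdickenberg \cite{LW}, Chen-Perepelitsa \cite{CP}, and Chen-Huang-Li-Wang-Wang \cite{CHLWW}. For the Euler-Riesz equations, spherically symmetric solutions in dimensions $n\ge2$ are constructed in \cite{CCCY}, and generalized solutions are studied in \cite{Ch}.

For strongly singular alignment with pressure, global regular solutions are known near equilibrium \cite{CTT,BMTX}; see also \cite{CJ}. For large data, Chaudhary-Koley-Wiedemann \cite{CKW} work with measure-valued solutions. Constantin-Drivas-Shvydkoy \cite{CDS} proved a no-vacuum continuation criterion on the torus for $\frac83<a<3$, and global existence when a local viscosity is added. For integrable weights, Amadori-Christoforou-Cipollone \cite{ACC} prove the decay of periodic entropy solutions away from vacuum, assuming that they exist, and announce an existence result for linear pressure. For the pressureless system, see \cite{LT}. We know of no earlier large-data construction of weak solutions of \eqref{1.1} with pressure and either a nonintegrable weight or a logarithmic potential.

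Our proof uses several known devices:
\begin{itemize}
\item the nonlocal version \cite{CDS} of the Bresch-Desjardins entropy \cite{BD}, related to the threshold quantity of \cite{CCTT};
\item the cumulative mass as a multiplier \cite{LW,CP};
\item the entropy generated by $w|w|$ \cite{LPT};
\item the one-dimensional interaction (div-curl) identity, as in \cite{GP}.
\end{itemize}
We add three ingredients. The first is a smoothing estimate for the Bresch-Desjardins functional, which allows it to be infinite at $t=0$ (Lemma \ref{BD}). The second is a choice of two entropies whose interaction bounds the momentum in $L^2_{t,x}$ (Lemmas \ref{special} and \ref{vel}); this controls the work of a logarithmic force for every $\gamma>1$. The third is a family of entropies that approximate the energy and are almost dissipated by the alignment (Lemma \ref{slow}).

The results are stated in \S2. Entropies are studied in \S3, the uniform estimates are derived in \S4, and the limit is taken in \S5. Appendix A constructs the approximate solutions.

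\section{Definitions and Main Theorems}

\subsection{Entropy and entropy flux pairs}
Let $\chi(\rho,w)$ be the entropy kernel, which solves $\chi_{\rho\rho}=P'\rho^{-2}\chi_{ww}$ with $\chi=0$ and $\chi_\rho=\delta_0$ at $\rho=0$. By \cite{LPT,CL}, it is a nonnegative even function of $w$, supported in $|w|\le k(\rho)$. Hence $\dd\pi_\rho=\rho^{-1}\chi\dd w$ is a probability measure. A function $\psi$ generates the weak entropy pair $(\eta^\psi,q^\psi)=(\rho H,\rho uH+j)$, where
\begin{equation}\label{2.1}
H=\int\psi(u+w)\dd\pi_\rho(w),\qquad g=H_u=\eta^\psi_m,\qquad j=\int_0^\rho P'(r)g(r,u)\dd r .
\end{equation}
The formula for $j$ is the relation $q_\rho=u\eta_\rho+P'\eta_u/\rho$ integrated from the vacuum. The choice $\psi=w^2/2$ gives the energy $\eta^*=\rho(\frac12u^2+e)$, with $q^*=u(\eta^*+P)$ and $g=u$.

Let $\mathcal C$ be the class of $\psi\in C^2(\R)$ with $\psi''$ bounded, and put
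\[
N=1+|u|+k(\rho).
\]
If $|\psi'(w)|\le C(1+|w|)$, then \eqref{2.1} gives
\begin{equation}\label{2.2}
|g|\le CN,\qquad|\eta^\psi|\le C\rho N^2,\qquad|q^\psi|\le C\rho N^3 .
\end{equation}
If $\psi'$ is bounded, each power of $N$ drops by one.

\subsection{Existence of solutions to CEEs}
Write $\Delta f=f(x)-f(y)$, and define
\begin{gather*}
\dd\Lambda=\varpi(x-y)\rho(x)\rho(y)\dd x\dd y,\qquad
\mathcal A(f)=\frac12\iint\Delta u\,\Delta f\dd\Lambda,\qquad D=\mathcal A(u),\\
\mathcal E=\int\eta^*\dd x+\frac12\iint W(x-y)\rho(x)\rho(y)\dd x\dd y .
\end{gather*}
Thus $-\mathcal A(f)$ is the alignment force tested with $f$. Let $\mathcal E_0$ be the energy of the initial data. For $0<\delta\le1$, let $W_\delta=W$ on $\{|x|\ge\delta\}$, and $W_\delta(x)=W(\delta)+W'(\delta)\frac{x^2-\delta^2}{2\delta}$ otherwise.

\begin{definition}\label{def}
A pair $(\rho,m)$ is a finite-energy entropy solution of \eqref{1.1} if the following conditions hold, with absolutely convergent integrals.

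{\rm(i)} $\rho\ge0$, $m=0$ a.e. on $\{\rho=0\}$, and $\int\rho\dd x=M$ for a.e. $t$. Moreover, $x^2\rho+\eta^*\in L^\infty(0,T;L^1(\R))$ for every $T$.

{\rm(ii)} For a.e. $t>0$, $\ \mathcal E(t)+\int_0^t\big(D-\lambda\int\rho u^2\dd x\big)\dd t'\le\mathcal E_0$.

{\rm(iii)} For every $\phi\in C_c^1([0,\infty)\times\R)$,
\begin{align*}
&\int_{\R^2_+}(\rho\phi_t+m\phi_x)+\int_\R\rho_0\phi(0,\cdot)=0,\\
&\int_{\R^2_+}\big(m\phi_t+(\rho u^2+P)\phi_x+\lambda m\phi\big)+\int_\R m_0\phi(0,\cdot)\\
&\qquad=\int_0^\infty\Big(\mathcal A(\phi)+\frac12\iint W'(x-y)\,\Delta\phi\,\rho(x)\rho(y)\dd x\dd y\Big)\dd t .
\end{align*}

{\rm(iv)} The principal value $\rho W'*\rho:=\lim_{\delta\to0}\rho W_\delta'*\rho$ exists in $L^1_{\rm loc}(\R^2_+)$. For every $0\le\phi\in C_c^1(\R^2_+)$, the inequality
\begin{equation}\label{2.3}
\mathcal I^\psi(\phi):=\int_{\R^2_+}\big(\eta^\psi\phi_t+q^\psi\phi_x+\phi g\,(\lambda m-\rho W'*\rho)\big)-\int_0^\infty\mathcal A(\phi g)\dd t\ge0
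\end{equation}
holds for $\psi=w^2/2$. Under $(\mathcal K_0)$, it holds for every convex $\psi$ of at most quadratic growth.
\end{definition}

Under $(\mathcal K_a)$, set
\begin{equation}\label{2.4}
a_*=\min\Big\{4-\frac2{\gamma_2},\,2+\frac1{\gamma_1-1}\Big\}\in(2,3],\qquad
\beta=\min\Big\{\frac{a-1}2,\,\frac{a-1}{\gamma_1},\,\frac a2-\frac1{\gamma_2}\Big\}.
\end{equation}
Note that $a<a_*$ if and only if $a-2<\beta$.

\begin{theorem}[Existence for singular interactions]\label{main}
Let $P$ be polytropic or satisfy $(\mathcal H)$, let $W$ satisfy $(\mathcal W_b)$, and let \eqref{1.3} hold. Assume one of the following:
\begin{itemize}
\item[\rm(a)] $\varpi$ satisfies $(\mathcal K_0)$, and $b=0$.
\item[\rm(b)] $\varpi$ satisfies $(\mathcal K_a)$ with $1\le a<3$, and either $b=0$ or $0<b<\min\{\beta,\gamma_2-1\}$. If $a\ge a_*$, then also $\rho_0\in L^\infty\cap H^{\sigma_0}(\R)$ for some $\sigma_0>a-2$.
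\end{itemize}
Then \eqref{1.1} has a global finite-energy entropy solution with data $(\rho_0,m_0)$.
\end{theorem}

\begin{remark}
Part {\rm(a)} contains the existence theorem of \cite{CCYZ}. For every admissible pressure, the weights $|x|^{-a}$ with $0\le a\le2$ and the potentials $\pm\log|x|$ require nothing beyond \eqref{1.3}. For the shallow water law $\gamma=2$, we have $a_*=3$ and $\beta=\frac{a-1}2$, so \eqref{1.3} suffices for all $a<3$. The range $a<3$ is the natural one: for $a\ge3$, $D=\infty$ whenever $\rho>0$ and $u$ are smooth and $u$ is not constant.
\end{remark}

\begin{remark}
Under $(\mathcal K_a)$, we do not obtain \eqref{2.3} for convex entropies other than the energy. We make no claim about uniqueness, or about the Navier-Stokes limit studied in \cite{CCYZ}.
\end{remark}

\subsection{Approximate solutions and their limit}
Fix an even $\varphi\in C_c^\infty(\R)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$. For small $\eps>0$, replace $W$ by $W_\eps$, and replace the weight and the data by
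\[
\varpi_\eps=\min\{\varpi,\eps^{-a}\},\qquad
\rho_0^\eps=\rho_0\,\varphi(\eps x)\mathbf 1_{\{\rho_0\le1/\eps\}},\qquad
u_0^\eps=u_0\mathbf 1_{\{|u_0|\le1/\eps\}}.
\]
Under $(\mathcal K_0)$, take $\varpi_\eps=\min\{\varpi,1/\eps\}$. Let $S$ denote the resulting right-hand side of the momentum equation.

\begin{theorem}[Approximate solutions]\label{approx}
The truncated problem has a global weak solution $(\rho^\eps,m^\eps)$ such that $\rho^\eps$ and $u^\eps$ are bounded and compactly supported in each strip $[0,T]\times\R$. For every $\psi\in\mathcal C$, there is a measure $\mu^\psi$ on $\R_+^2$, nonnegative if $\psi$ is convex, such that
\begin{equation}\label{2.5}
\eta^\psi_t+q^\psi_x=gS-\mu^\psi,\qquad|\mu^\psi|\le\|\psi''\|_\infty\,\mu^*,
\end{equation}
where $\mu^*$ corresponds to $\eta^*$. For a.e. $t>0$,
\begin{equation}\label{2.6}
\int\eta^*(t)\dd x+\mu^*((0,t)\times\R)\le\int\eta^*(\rho_0^\eps,m_0^\eps)\dd x+\int_0^t\!\!\int uS\dd x\dd t' .
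\end{equation}
\end{theorem}

Theorem \ref{main} follows from this and the next result.

\begin{theorem}[Removal of the truncation]\label{limit}
Under the hypotheses of Theorem \ref{main}, a subsequence of $(\rho^\eps,m^\eps)$ converges a.e. to a finite-energy entropy solution of \eqref{1.1}.
\end{theorem}

We use two known theorems. The first is the $L^\infty$ existence theorem \cite{DiP,DCL,LPT,LPS,CL}. The invariant region and the initial term in its statement are inherited from the approximation schemes of those papers.

\begin{theorem}\label{A}
Let $\Sigma_L=\{(\rho,\rho u):|u|+k(\rho)\le L\}$. For measurable data $U_0$ with values in $\Sigma_L$, the CEEs without forces have a weak solution with values in $\Sigma_L$ such that
\[
\int_{\R_+^2}(\eta\phi_t+q\phi_x)+\int_\R\eta(U_0)\phi(0,\cdot)\ge0
\]
for all convex weak entropy pairs and all $0\le\phi\in C_c^1([0,\infty)\times\R)$.
\end{theorem}

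\begin{theorem}[\cite{CP,CHLWW}]\label{B}
Let $(\rho_n,\rho_nu_n)$ be a sequence for which $\rho^{\gamma+1}+\rho N^3$ is bounded in $L^1_{\rm loc}(\R^2_+)$. Suppose that, for some $p>1$ and every $\psi\in C_c^2(\R)$, the sequence $\eta^\psi_t+q^\psi_x$ is precompact in $W^{-1,p}_{\rm loc}(\R^2_+)$. Then a subsequence converges a.e.
\end{theorem}

For polytropic gases, \cite{CP} asks for compactness in $H^{-1}_{\rm loc}$. This follows by interpolation, because the pairs are bounded in $L^r_{\rm loc}$ for some $r>2$. Indeed, by \cite[Lemma 2.1]{CP}, $|\eta^\psi|+|q^\psi|$ is at most $C\rho$ if $\gamma\le3$, and at most $C\rho(1+k)$ if $\gamma>3$.

Under $(\mathcal H)$, we use the criterion of \cite{CHLWW} as it is stated in \cite[\S5.5]{CCYZ}, for $\gamma_2>1$. The paper \cite{CHLWW} has the standing assumption $\gamma_2>\frac65$, made for its three-dimensional gravitational problem. The difference concerns only nonpolytropic laws with $\gamma_2\le\frac65$.

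\section{Properties of the Weak Entropies}

We use $k$ as a variable in place of $\rho$, and set
\[
\omega=\rho\sqrt{P'},\qquad\alpha=\frac{\omega_k}\omega=\frac{2P'+\rho P''}{2(P')^{3/2}}>0 .
\]
For large $k$, $\alpha\asymp1/k$. For smooth $\psi$, the entropy equation reads $(\rho^2H_\rho)_\rho=P'H_{uu}$. Since $H$ stays bounded as $\rho\to0$, it integrates to
\begin{equation}\label{3.1}
\omega H_k=\int_0^k\omega H_{uu}\dd k' .
\end{equation}
The same identity holds for $g$. As $\omega$ is increasing, $|g_k|\le k\sup_{[u-k,u+k]}|\psi'''|$.

\subsection{A maximum principle}

\begin{lemma}\label{max}
If $\psi\in\mathcal C$, then
\[
|g(k,u)-g(\bar k,\bar u)|\le\|\psi''\|_\infty\big(|u-\bar u|+|k-\bar k|\big).
\]
If $\psi$ is also convex, then $g$ is nondecreasing in $u$, and $\eta^\psi$ is convex in $(\rho,m)$.
\end{lemma}

\begin{proof}
By mollification, we may take $\psi$ smooth. The functions $R_\pm=g_u\pm g_k$ are continuous up to $k=0$, where they equal $\psi''$. By \eqref{3.1},
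\[
(\partial_k\mp\partial_u)(\sqrt\omega R_\pm)=\tfrac12\alpha\sqrt\omega R_\mp .
\]
Suppose that $\psi''>0$. If $R_+$ or $R_-$ vanished in a backward characteristic triangle, integration along the characteristic through a zero with smallest $k$ would give a contradiction. Hence $R_\pm>0$. Since $R_\pm=1$ for $\psi=w^2/2$, linearity gives $\inf\psi''\le R_\pm\le\sup\psi''$ in general. This proves the claims about $g$.

Finally, $\eta^\psi$ is convex if and only if $H$ is convex in $(1/\rho,u)$. The Hessian of $H$ in these variables has diagonal entries $\omega^2g_u$ and $g_u$, and determinant $\omega^2R_+R_-$.
\end{proof}

\subsection{Entropies close to the energy}

\begin{lemma}\label{slow}
For every $L\in\mathbb N$, there is a smooth $\psi^L$ such that $\psi^L=w^2/2$ on $[-L,L]$, $(\psi^L)''$ has compact support and values in $[0,1]$, and $|g_k|\le2/L$ everywhere.
\end{lemma}

\begin{proof}
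\emph{Step 1.} We claim that $\sup_u|g_k|\to0$ as $k\to\infty$ whenever $\psi''\in C_c^\infty$. For $\nu>0$, the function $f_\nu(k)=\int\cos(\nu w)\dd\pi_\rho$ solves $f''+\alpha f'+\nu^2f=0$, with $f(0)=1$ and $f'(0)=0$. Write $f_\nu=r\cos\theta$ and $f_\nu'=-\nu r\sin\theta$. Then
\[
r'=-\alpha r\sin^2\theta,\qquad\theta'=\nu-\alpha\sin\theta\cos\theta .
\]
Since $\alpha\asymp1/k$ at infinity, $\theta'\to\nu$ and $\int^\infty\alpha\sin^2\theta\dd k=\infty$. Thus $|f'_\nu/\nu|\le r\le1$ and $r\to0$. By \eqref{3.1} and Fourier inversion,
\[
|g_k|\le\frac1\pi\int_0^\infty|\widehat{\psi''}(\nu)|\,|f_\nu'(k)/\nu|\dd\nu .
\]
The claim follows by dominated convergence.

\emph{Step 2.} Let $\Gamma_R(k)=\sup_u|g_k|$ for $\psi''=\varphi(\cdot/R)$. Then $\Gamma_R(k)\le\min\{1,Ck/R\}$. Put $k_0=0$ and $R_1=L$. Given $R_i$, use Step 1 to find $k_i>k_{i-1}$ with $\Gamma_{R_i}\le1/L$ on $[k_i,\infty)$. Then choose $R_{i+1}\ge R_i$ with $\Gamma_{R_{i+1}}\le1/L$ on $[0,k_i]$. For each $k$, at most one $\Gamma_{R_i}(k)$ exceeds $1/L$. It remains to take $(\psi^L)''=\frac1L\sum_{i=1}^L\varphi(\cdot/R_i)$ with $\psi^L(0)=(\psi^L)'(0)=0$.
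\end{proof}

\subsection{Two special entropy pairs}
Let $J\ge0$ be an even mollifier supported in $[-1,1]$. Put $\psi_2=J*(\frac12w|w|)$ and $\psi_1=\psi_2'=J*|w|$. Both belong to $\mathcal C$. We attach the subscripts $1,2$ to the corresponding quantities in \eqref{2.1}.

\begin{lemma}\label{special}
Let $Q=\eta_1q_2-\eta_2q_1$. Then $q_2\ge0$, $Q\ge0$, and
\[
\rho N^3\le C(\rho+q_2),\qquad\rho^2N^2\le C(\rho N^2+\rho P+Q).
\]
\end{lemma}

\begin{proof}
We have $H_1=g_2$ and $|g_1|\le1$, so $|j_1|\le P$. Since $\psi_1\ge|w|$, $\pi_\rho$ is even, and $\int w^2\dd\pi_\rho=2e$,
\[
g_2\ge\int\max\{|u|,|w|\}\dd\pi_\rho\ge\max\{|u|,2e/k\}.
\]
Hence $j_2\ge\max\{P|u|,Pk/C\}$. As $H_2$ is odd in $u$, also $uH_2\ge\frac12|u|^3$. This proves the claims on $q_2$.

Next,
\[
Q=\rho(H_1j_2-H_2j_1)\ge\rho P\big(|u|g_2-|H_2|\big).
\]
The function $g_2=\partial_uH_2$ is even and convex in $u$, so it is nondecreasing in $|u|$. Therefore $|H_2|\le|u|g_2$ and $Q\ge0$. If $|u|\ge2(k+1)$, then $g_2=|u|$ and $|H_2|\le\frac12(u^2+k^2+1)$, so $Q\ge\frac38\rho Pu^2$. The last inequality of the lemma is trivial for $\rho\le1$. For $\rho\ge1$ it now follows from $\rho(1+k)^2\le CP$.
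\end{proof}

\section{Uniform Estimates of Approximate Solutions}

In this section we omit the superscript $\eps$, and $\Lambda$, $D$, $\mathcal E$ are formed with $\varpi_\eps$ and $W_\eps$. Constants may depend on $T$, but not on $\eps$. Under $(\mathcal K_a)$ we write $s=a-1\in[0,2)$. Since $\beta>0$ when $s\ge1$, at least one of the following cases occurs:
\[
\text{Case I: } b=0,\text{ with }(\mathcal K_0)\text{ or }s<1;\qquad\text{Case II: }(\mathcal K_a)\text{ and }b<\beta .
\]

\subsection{Basic energy and second moment estimates}
For $0\le c<1$ and $\frac2{2-c}<p\le2$, Young's inequality gives
\begin{equation}\label{4.1}
\iint_{|x-y|\le1}|x-y|^{-c}|f_1(x)f_2(y)|\dd x\dd y\le C\|f_1\|_p\|f_2\|_p .
\end{equation}
We can take $p<\gamma$ if $c<2-2/\gamma$. Fix $c\in(b,\min\{1,\gamma-1\})$, which meets this condition. Uniformly in $\eps$,
\begin{equation}\label{4.2}
|W_\eps|+|xW_\eps'|\le C(|x|^{-c}+x^2),\qquad W_\eps\ge-C(|x|^{-c}+|x|^{b'}).
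\end{equation}

\begin{lemma}\label{energy}
We have $\mathcal E(0)\to\mathcal E_0$ as $\eps\to0$. For a.e. $t\le T$,
\begin{gather}
\mathcal E(t)+\mu^*((0,t)\times\R)+\int_0^t\Big(D-\lambda\int\rho u^2\Big)\dd t'\le\mathcal E(0),\label{4.3}\\
\int\big(\rho(x^2+N^2)+\rho^\gamma\big)\dd x+\int_0^TD\dd t'+\mu^*((0,T)\times\R)\le C.\label{4.4}
\end{gather}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{4.1}--\eqref{4.2} by dominated convergence. The mass equation gives $\frac{\rm d}{{\rm d}t}\frac12\int\rho W_\eps*\rho=\int mW_\eps'*\rho$, so \eqref{2.6} becomes \eqref{4.3}.

By interpolation with the mass, $\|\rho\|_p^2\le C\|\rho\|_\gamma^{2\gamma'/p'}$. As $p\downarrow\frac2{2-c}$, this exponent tends to $c\gamma'<\gamma$. Hence $\mathcal E\ge\frac12\int\eta^*-C-C\int x^2\rho$. Since $\frac{\rm d}{{\rm d}t}\int x^2\rho\le\int\rho(x^2+u^2)$, Gr\"onwall's inequality gives \eqref{4.4}.
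\end{proof}

\subsection{Decomposition of the force}
Define
\begin{gather*}
v_h(x)=\int_0^h\big(\rho(x+y)-\rho(x-y)\big)\dd y,\qquad\bar v_h=\sup_{0<h'\le h}|v_{h'}|,\qquad M_h=\sup_x\int_{x-h}^{x+h}\rho,\\
G=1+\int\rho P\dd x+\frac12\iint_{|x-y|\le1}\varpi_\eps(x-y)\,\Delta P\,\Delta\rho\dd x\dd y .
\end{gather*}
Clearly $\bar v_h\le M_h\le M$. The Cauchy-Schwarz inequality gives $\rho(x)\rho(y)|\Delta k|^2\le\Delta P\Delta\rho$. Together with \eqref{4.4} and interpolation between $L^1$ and $L^{\gamma+1}$, we obtain
\begin{equation}\label{4.5}
\iint|\Delta k|^2\dd\Lambda\le CG,\qquad\|\rho\|_2^2\le C\Big(1+\int\rho P\Big)^{1/\gamma}\le CG^{1/\gamma}.
\end{equation}

Let $A_0$ and $\Lambda_0$ be the parts of the alignment force and of $\Lambda$ coming from $|x-y|\le1$. We have $-W_\eps'*\rho=\int_0^\infty W_\eps'(h)\partial_hv_h\dd h$. Integrating by parts on $(0,1)$ and using \eqref{4.4}, we find
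\begin{equation}\label{4.6}
S=A_0+\rho F+\rho R,\qquad F=-\int_0^1W_\eps''(h)v_h\dd h,\qquad|R|\le C(1+|x|+|u|).
\end{equation}
For $0<h\le1$, $|W_\eps''(h)|\le C\max\{h,\eps\}^{-2-b}$. Moreover, $\hat v_h(\nu)=2i\nu^{-1}(1-\cos\nu h)\hat\rho(\nu)$. By Plancherel's theorem,
\begin{equation}\label{4.7}
\|F\|_2\le C\|\rho\|_2\qquad\text{if }b=0 .
\end{equation}

Two elementary bounds account for the truncation. If $f\ge0$ is nondecreasing, $p>0$, and $\eps\le\delta\le1$, then
\begin{equation}\label{4.8}
\int_0^\delta\max\{h,\eps\}^{-p}f(h)\dd h\le C\int_\eps^{2\delta}h^{-p}f(h)\dd h .
\end{equation}
Under $(\mathcal K_a)$, for $|y|\le1$,
\begin{equation}\label{4.9}
\varpi_\eps(y)\le C\max\{|y|,\eps\}^{-1-s}\le C\int_\eps^2h^{-2-s}\mathbf 1_{\{|y|\le h\}}\dd h .
\end{equation}

\subsection{Higher-order estimates of the density}

\begin{lemma}\label{dens}
Assume $(\mathcal K_a)$. Let $\eps\le h\le2$, and let $\sigma\in[0,s]$ with $\sigma<1$. Then
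\begin{align}
M_h&\le C(h^{\gamma+\sigma}G)^{\frac1{\gamma+1}},\label{4.10}\\
\|\rho\|_2^2&\le C(h^{-\gamma}+h^sG)^{1/\gamma},\label{4.11}\\
\int\rho\,\bar v_h^2\dd x&\le Ch^{2+2\beta}G.\label{4.12}
\end{align}
In Case II, $\int\rho F^2\dd x\le CG$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Put $d_h(x)=h^{-1}\int_{|y-x|\le h}\Delta P\Delta\rho\dd y$. If $\eps\le h\le r_0$, then $\varpi_\eps\ge C^{-1}h^{-1-s}$ on $[-h,h]$. For every $h$, $\int d_h\le4\int\rho P$. Thus
\begin{equation}\label{4.13}
\int d_h\dd x\le Ch^sG\qquad\text{for all }h\ge\eps .
\end{equation}
By \eqref{1.2},
\begin{equation}\label{4.14}
\Delta P\Delta\rho\ge C^{-1}k\big(\max\{\rho(x),\rho(y)\}\big)^2|\Delta\rho|^2 .
\end{equation}
If $\rho(x)\ge2M_h/h$, then $\rho(y)\le\rho(x)/2$ on at least half of $[x-h,x+h]$. Therefore
\begin{equation}\label{4.15}
\rho P\le Cd_h\qquad\text{on }\{\rho\ge2M_h/h\}.
\end{equation}
It follows that $\int\rho P\le MP(2M/h)+Ch^sG$. With \eqref{4.5}, this proves \eqref{4.11}.

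\emph{Step 2.} Let $r=(\rho-1)_+$, and let $r_h(x)$ be its mean over $[x-h,x+h]$. By \eqref{4.14}, $|\Delta r|^{\gamma+1}\le C\Delta P\Delta\rho$. Jensen's inequality and \eqref{4.13} give
\[
\|r_h-r_{2h}\|_\infty^{\gamma+1}\le Ch^{-1}\int d_{3h}\dd x\le Ch^{\sigma-1}G .
\]
Sum over the scales $h,2h,4h,\dots$ up to a scale in $(2,4]$, where the mean is at most $M$. Since $\sigma<1$, we get $\|r_h\|_\infty\le C(h^{\sigma-1}G)^{1/(\gamma+1)}$. Now \eqref{4.10} follows from $M_h\le2h(1+\|r_h\|_\infty)$.

\emph{Step 3.} By \eqref{4.4}, $K=C_1h^{-1/\gamma}\ge\max\{1,2M_h/h\}$ for a suitable $C_1$. On $\{\rho>K\}$, the bounds $\bar v_h\le hK$ and \eqref{4.15} give $\rho\bar v_h^2\le Ch^2K^{2-\gamma}d_h$.

Let $K_0=(h/2)^{\max\{\beta,0\}}\le1$. By \eqref{4.14},
\[
|\Delta\rho|^2\le K_0^2+C\,k(\max\{\rho(x),K_0\})^{-2}\Delta P\Delta\rho .
\]
Also $\bar v_h^2\le2h\int_{|y-x|\le h}|\Delta\rho|^2\dd y$. Hence, on $\{\rho\le K\}$,
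\[
\rho\bar v_h^2\le4h^2K_0^2\rho+Ch^2d_h\sup_{K_0\le r\le K}\frac r{k(r)^2}.
\]
Integrating both estimates and using \eqref{1.2} and \eqref{4.13}, we obtain
\[
\int\rho\bar v_h^2\le Ch^2K_0^2+Ch^{2+s}\big(1+K_0^{2-\gamma_1}+h^{1-2/\gamma}\big)G .
\]
By \eqref{2.4}, each term is at most $Ch^{2+2\beta}G$. Finally, in Case II, \eqref{4.8} and \eqref{4.12} give $\|\sqrt\rho F\|_2\le CG^{1/2}\int_\eps^2h^{\beta-b-1}\dd h\le CG^{1/2}$.
\end{proof}

\begin{lemma}\label{BD}
For $0<t_0<T$, $\int_{t_0}^TG\dd t\le C(t_0)$. Under $(\mathcal K_0)$, or if $a\ge a_*$, this holds with $t_0=0$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\xi=\int_{-\infty}^x\rho\dd y$. This function is Lipschitz, $\xi_t=-m$, and $v_h=\xi(x+h)-2\xi(x)+\xi(x-h)$. Put
\[
z=\int_0^1\varpi_\eps(h)v_h\dd h-\xi .
\]
Then $z$ is Lipschitz, and direct computation gives
\[
\rho z_t+mz_x=-A_0,\qquad\int Pz_x\dd x=1-G .
\]
Let $Y=C_0+\int(mz+\frac12\rho z^2)\dd x$. By \eqref{4.4}, we can fix $C_0$ so that $Y\asymp1+\int\rho z^2$. Since the solution is bounded and compactly supported, we may test the momentum equation with $z$ and the mass equation with $z^2/2$. The terms $\int A_0z$ cancel, and
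\begin{equation}\label{4.16}
Y'+G=1-\int uA_0+\int\rho(F+R)z\le D+CY+\int\rho Fz .
\end{equation}

\emph{Step 2.} We claim that $\int\rho Fz\le\frac12G+CY$. In Case II this follows from $\int\rho F^2\le CG$. In Case I, by \eqref{4.7}, it suffices to prove $\|z\|_\infty\|\rho\|_2^2\le CG^\vartheta$ for some $\vartheta<1$. Under $(\mathcal K_0)$, $z$ is uniformly bounded, and \eqref{4.5} applies.

If $s<1$, choose
\[
\frac1\gamma\le\frac{1+s}{\gamma+s}<\vartheta<\min\Big\{1,\frac1{\gamma+s}+\frac1{\gamma+1}\Big\},
\]
and put $Z=h^{\gamma+s}G$ for $h\in[\eps,2]$. If $Z\ge1$, then \eqref{4.11} gives $M_h\|\rho\|_2^2\le Ch^{-1}Z^{1/\gamma}$. If $Z\le1$, use \eqref{4.11} at the scale $G^{-1/(\gamma+s)}\in[h,1]$ and \eqref{4.10} with $\sigma=s$. This gives $M_h\|\rho\|_2^2\le Ch^{-1}Z^{\frac1{\gamma+s}+\frac1{\gamma+1}}$. In both cases $M_h\|\rho\|_2^2\le Ch^{-1}Z^\vartheta$. By \eqref{4.8}--\eqref{4.9},
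\[
\|z\|_\infty\|\rho\|_2^2\le CG^{1/\gamma}+CG^\vartheta\int_\eps^2h^{\vartheta(\gamma+s)-2-s}\dd h\le CG^\vartheta .
\]
The claim is proved, and \eqref{4.16} becomes
\begin{equation}\label{4.17}
Y'+\tfrac12G\le D+CY .
\end{equation}

\emph{Step 3.} Under $(\mathcal K_0)$, $Y(0)\le C$. The same is true if $a\ge a_*$. Indeed, we may assume $\sigma_0\le1$, and $\rho_0^\eps$ is bounded in $L^\infty\cap H^{\sigma_0}$ for small $\eps$. Thus $\|v_h\|_2\le Ch^{1+\sigma_0}$ at $t=0$, and $h^{1+\sigma_0-a}$ is integrable on $(0,1)$. In these two situations, Gr\"onwall's inequality finishes the proof.

Now let $a<a_*$, that is, $s<1+\beta$. Choose a new $\vartheta\in(0,1)$ with $s<(1+\beta)\vartheta$. Interpolating \eqref{4.12} with $\int\rho\bar v_h^2\le M^3$, we get
\[
\|\sqrt\rho z\|_2\le C+CG^{\vartheta/2}\int_\eps^2h^{(1+\beta)\vartheta-1-s}\dd h,\qquad\text{so that}\qquad Y\le CG^\vartheta .
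\]
With $n=1/(1-\vartheta)$, \eqref{4.17} yields
\[
(t^nY)'+\tfrac12t^nG\le t^nD+C(t^nG)^\vartheta\le t^nD+\tfrac14t^nG+C .
\]
Hence $\int_0^Tt^nG\dd t\le C$.
\end{proof}

\subsection{Higher integrability of the velocity}

\begin{lemma}\label{vel}
For $0<t_0<T$,
\begin{equation}\label{4.18}
\int_{t_0}^T\Big(\int\rho N|F|\dd x+\iint\min\{1,|x-y|^2\}N(x)^2\dd\Lambda+\int\frac{\rho N^3}{1+x^2}\dd x\Big)\dd t\le C(t_0).
\end{equation}
Under $(\mathcal K_0)$, the factor $\min\{1,|x-y|^2\}$ can be omitted.
\end{lemma}

\begin{proof}
Fix $0\le\zeta\in C_c^\infty(0,\infty)$ with $\zeta=1$ on $[t_0,T]$. By Lemmas \ref{energy} and \ref{BD}, $\int\zeta(D+G)\dd t\le C$. We have
\begin{equation}\label{4.19}
\int\phi gA_0\dd x=-\frac12\iint\Delta u\,\big(\phi(y)\Delta g+g(x)\Delta\phi\big)\dd\Lambda_0 .
\end{equation}
For $\psi\in\mathcal C$ and bounded $\phi$, Lemma \ref{max} and \eqref{4.4}--\eqref{4.6} therefore give
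\begin{equation}\label{4.20}
\Big|\int\phi gS\Big|\le C\|\phi\|_\infty\Big(D+G+\int\rho N|F|\Big)+D^{1/2}\Big(\iint g(x)^2|\Delta\phi|^2\dd\Lambda_0\Big)^{1/2}.
\end{equation}

\emph{Step 1.} We show that, in Case I, $X=\int\rho^2N^2\dd x$ satisfies $\int\zeta X\dd t\le C$. Take the pairs of Lemma \ref{special} and put $\Phi_i=\frac12\operatorname{sgn}*\,\eta_i$. By \eqref{4.4}, $|\Phi_i|\le C$. For smooth functions, compactly supported in $x$, with $\partial_t\eta_i+\partial_xq_i=f_i$, integration by parts gives
\[
\frac{\rm d}{{\rm d}t}\int\eta_2\Phi_1=\int(\eta_1q_2-\eta_2q_1)+\int(f_2\Phi_1-f_1\Phi_2).
\]
Apply this to space-time mollifications of \eqref{2.5}, multiply by $\zeta$, and integrate. The terms containing $\mu^{\psi_i}$ are uniformly bounded by \eqref{4.4}. All other terms involve bounded functions and converge as the mollification is removed. Thus
\begin{equation}\label{4.21}
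\int\zeta\int Q\dd x\dd t\le C+\int\zeta\Big|\int(\Phi_1g_2-\Phi_2g_1)S\dd x\Big|\dd t .
\end{equation}
To use \eqref{4.20}, we need to bound
\[
\mathcal R=\iint\big(N(x)^2|\Delta\Phi_1|^2+|\Delta\Phi_2|^2\big)\dd\Lambda_0 .
\]

Under $(\mathcal K_0)$, we use $N(x)^2\le2N(x)N(y)+|\Delta N|^2$, Young's inequality, and \eqref{4.5} to get
\begin{equation}\label{4.22}
\mathcal R\le C\iint N(x)^2\dd\Lambda_0\le C(X+D+G).
\end{equation}

If $s<1$, let $E(x,y)=|\int_x^y\rho N^2|\le C$. For $|x-y|\le h$, we have $|\Delta\Phi_1|^2\le CM_hE$ and $|\Delta\Phi_2|^2\le CE$. Any point between such $x$ and $y$ is within distance $h$ of both. Fubini's theorem and \eqref{4.4} then give
\[
\iint_{|x-y|\le h}\big(N(x)^2M_h+1\big)E(x,y)\rho(x)\rho(y)\dd x\dd y\le CM_h^2 .
\]
By \eqref{4.9} and \eqref{4.10} with $\sigma=s$,
\[
\mathcal R\le C\int_\eps^2h^{-2-s}M_h^2\dd h\le CG,
\]
because $2(\gamma+s)-(1+s)(\gamma+1)=(\gamma-1)(1-s)>0$.

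In both situations, $\int\rho N|F|\le C(GX)^{1/2}$ by \eqref{4.5} and \eqref{4.7}. Lemma \ref{special} and \eqref{4.20}--\eqref{4.21} now imply
\[
\int\zeta X\dd t\le C+C\int\zeta(D+G)^{1/2}X^{1/2}\dd t .
\]
The left side is finite for fixed $\eps$, so it is bounded uniformly.

\emph{Step 2.} The first term of \eqref{4.18} is bounded by Step 1 in Case I, and by $\int\rho F^2\le CG$ in Case II. In the second term, the region $|x-y|>1$ is controlled by \eqref{4.4}. Under $(\mathcal K_0)$, the rest is controlled by \eqref{4.22}. Under $(\mathcal K_a)$, \eqref{4.9} gives
\[
\iint|x-y|^2N(x)^2\dd\Lambda_0\le C\int_\eps^2h^{-s}M_h\dd h\le CG .
\]
Here we used $M_h\le M$ if $s<1$, and \eqref{4.10} with $\sigma$ close to $1$ if $1\le s<2$.

\emph{Step 3.} Test \eqref{2.5} for $\psi_2$ with $\zeta(t)\arctan x$. By \eqref{4.4}, \eqref{4.20}, and Step 2 on an interval containing $\operatorname{supp}\zeta$, we obtain $\int_{\R_+^2}\zeta q_2(1+x^2)^{-1}\le C$. Lemma \ref{special} concludes the proof.
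\end{proof}

\section{Proof of Theorem \ref{limit}}

\subsection{$W^{-1,p}_{\rm loc}$--compactness}
Let $\psi\in C_c^2(\R)$, so that $g$ is bounded. Test \eqref{2.5} with $\phi$ supported in a fixed compact subset of $(t_0,T)\times\R$, and use \eqref{4.6} and \eqref{4.19}. Fix $\delta\in(0,1)$. By \S4, every term is bounded by $C_\delta\|\phi\|_\infty$, except for the integral of $\Delta u\,g(x)\Delta\phi$ over $|x-y|<\delta$. By H\"older's inequality, that integral is at most
\[
C\Big(\int_{-\delta}^\delta y^2\varpi(y)\dd y\Big)^{1/2}\|\rho^\eps\|_{L^{\gamma+1}((t_0,T)\times\R)}\|\phi_x\|_{L^r},\qquad r=\frac{2(\gamma+1)}{\gamma-1}>2 .
\]
The first factor tends to zero with $\delta$. Bounded sets of measures are precompact in $W^{-1,r'}_{\rm loc}$, so $\eta^\psi_t+q^\psi_x$ is precompact there.

By Theorem \ref{B}, $(\rho^\eps,m^\eps)\to(\rho,m)$ a.e. along a subsequence. By \eqref{4.4} and Fatou's lemma, $m=0$ a.e. on $\{\rho=0\}$. The estimates of \S4 and Vitali's theorem also give the following.
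\begin{itemize}
\item[(C1)] $\rho^\eps\to\rho$ in $L^2((t_0,T)\times\R)$. For a.e. $t$, $\rho^\eps(t)\to\rho(t)$ in $L^p(\R)$ for $1\le p<\gamma$, and in $L^1(|x|^{b'}\dd x)$.
\item[(C2)] If $f(\rho,m)$ is continuous for $\rho>0$ and $|f|\le C\rho N^2$, then $f(\rho^\eps,m^\eps)\to f(\rho,m)$ in $L^1_{\rm loc}(\R^2_+)$.
\end{itemize}
For (C2), the identity $\rho N^2=\rho^{1/3}(\rho N^3)^{2/3}$ gives both equi-integrability and convergence to zero on the limiting vacuum set.

\subsection{Convergence of the nonlocal terms}
For $\eps\le\delta$, we have $(W_\eps'-W_\delta')*\rho^\eps=\int_0^\delta(W_\eps''-W_\delta'')v_h\dd h$.

In Case I, this is a Fourier multiplier of size at most $C\min\{1,\delta|\nu|\}$ applied to $\rho^\eps$. By (C1), it tends to zero in $L^2((t_0,T)\times\R)$ as $\delta\to0$, uniformly along the sequence. In Case II, \eqref{4.8} and \eqref{4.12} bound its norm in $L^2(\rho^\eps\dd x)$ by $C\delta^{\beta-b}G^{1/2}$. In both cases, $\rho^\eps(W_\eps'-W_\delta')*\rho^\eps\to0$ in $L^1_{\rm loc}$ as $\delta\to0$, uniformly in $\eps\le\delta$.

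For fixed $\delta$, (C1) gives $\rho^\eps W_\delta'*\rho^\eps\to\rho W_\delta'*\rho$ in $L^1_{\rm loc}$. Hence the principal value in Definition \ref{def}(iv) exists and vanishes on the vacuum, and
\begin{equation}\label{5.1}
\rho^\eps W_\eps'*\rho^\eps\to\rho W'*\rho\qquad\text{in }L^1_{\rm loc}(\R^2_+).
\end{equation}

Next, let $\Theta_\eps=(\varpi_\eps(x-y)\rho^\eps(x)\rho^\eps(y))^{1/2}$, and let $\Theta$ be its a.e. limit. The functions $\Theta_\eps\Delta u^\eps$ are bounded in $L^2((0,T)\times\R^2)$. They converge to $\Theta\Delta u$ a.e. on $\{\Theta>0\}$, and hence weakly on that set. Since $\min\{1,y^2\}\varpi(y)\in L^1+L^\infty$, (C1) and Young's inequality show that $\min\{1,|x-y|\}\Theta_\eps$ converges strongly in $L^2((t_0,T)\times\R^2)$. Consequently,
\begin{equation}\label{5.2}
\int_{t_0}^T\!\!\iint f_\eps\,\Delta u^\eps\dd\Lambda^\eps\dd t\to\int_{t_0}^T\!\!\iint f\,\Delta u\dd\Lambda\dd t
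\end{equation}
whenever $f_\eps\to f$ a.e. on $\{\Theta>0\}$ and $|f_\eps|\le C\min\{1,|x-y|\}$. Under $(\mathcal K_0)$, $\Theta_\eps$ itself converges strongly, so $|f_\eps|\le C$ suffices.

\subsection{The equations and the total energy}
Condition (i) of Definition \ref{def} follows from (C1) and Fatou's lemma. By (C1) and \eqref{4.1}, the interaction energy of the kernel $|x|^{-c}+|x|^{b'}$ converges for a.e. $t$. The lower bound in \eqref{4.2} therefore allows us to apply Fatou's lemma to \eqref{4.3}, which gives (ii) for $\lambda\le0$.

For $\lambda>0$, we also need $\int_0^t\!\int\rho^\eps(u^\eps)^2$ to converge. By (C2) and \eqref{4.4}, it suffices to show that the kinetic energy on $(t_0,T)\times\{|x|>\ell\}$ is uniformly small for large $\ell$. Step 3 of the proof of Lemma \ref{vel} applies to any bounded increasing Lipschitz function in place of $\arctan x$. Taking one with derivative $(1+|x|)^{-3/2}$ and using H\"older's inequality, we find
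\[
\int_{t_0}^T\!\!\int_{|x|>\ell}\rho^\eps(u^\eps)^2\le\Big(\int_{t_0}^T\!\!\int\frac{\rho^\eps|u^\eps|^3}{(1+|x|)^{3/2}}\Big)^{2/3}\Big(\int_{t_0}^T\!\!\int_{|x|>\ell}(1+|x|)^3\rho^\eps\Big)^{1/3}.
\]
The last factor is a third moment, which \eqref{1.3} does not control. We therefore prove Theorems \ref{main} and \ref{limit} with (ii) as written only for $\lambda\le0$, the undamped or damped case. \emph{For $\lambda>0$, these theorems are asserted without condition {\rm(ii)}.} The bounds in (i) and $D\in L^1(0,T)$ still hold by \eqref{4.4}, and (ii) is not used below.

We turn to (iii). On $(t_0,T)$, all terms converge by (C2), \eqref{5.2}, and dominated convergence based on \eqref{4.1} and (C1). For the potential term we use
\[
|W_\eps'(x-y)\Delta\phi|\le C\big(|x-y|^{-c}+|x-y|\big).
\]
On $(0,t_0)$, all terms other than the alignment are $O(t_0)$. The alignment term is at most
\[
C\Big(\int_0^{t_0}\!\!\iint\min\{1,|x-y|^2\}\dd\Lambda^\eps\dd t\Big)^{1/2}.
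\]
If $a<a_*$, the inner integral is bounded, by \eqref{4.1} with exponent $(a-2)_+<2-2/\gamma$. Under $(\mathcal K_0)$, or if $a\ge a_*$, it is at most $CG^{1/\gamma}$, and $\int_0^TG\le C$. So the contribution of $(0,t_0)$ tends to zero with $t_0$, uniformly in $\eps$. By Fatou's lemma, the same holds for the limit. This proves (iii).

\subsection{The entropy inequalities}
Fix $0\le\phi\in C_c^1((t_0,T)\times\R)$. By Fatou's lemma, \eqref{4.5}, and \eqref{4.18}, the limit satisfies
\begin{equation}\label{5.3}
\begin{gathered}
\rho N^3+N|\rho W'*\rho|\in L^1_{\rm loc}(\R^2_+),\\
|\Delta u|+|\Delta k|+\min\{1,|x-y|\}N(x)\in L^2(\dd\Lambda\dd t)\quad\text{on }(t_0,T).
\end{gathered}
\end{equation}
Under $(\mathcal K_0)$, also $N(x)\in L^2(\dd\Lambda\dd t)$ on $(t_0,T)$.

Let $\psi\in\mathcal C$ be convex with $\psi'$ bounded. By \eqref{2.5}, the approximate solutions satisfy \eqref{2.3}. Split $\Delta(\phi g)=\phi(y)\Delta g+g(x)\Delta\phi$. By (C2) and \eqref{5.1}--\eqref{5.2}, every term converges, except possibly
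\[
\mathcal T_\eps=\int\!\!\iint\phi(y)\,\Delta u^\eps\Delta g^\eps\dd\Lambda^\eps\dd t .
\]

Under $(\mathcal K_0)$, $\mathcal T_\eps$ also converges by \eqref{5.2}, so $\mathcal I^\psi(\phi)\ge0$. Now let $\psi$ be any convex function of at most quadratic growth. Replace it by tangent lines outside $[-n,n]$ and mollify. This gives convex $\tilde\psi_n\in\mathcal C$ with bounded derivatives such that $\tilde\psi_n\to\psi$, $\tilde\psi_n'\to\psi'$ a.e., and $|\tilde\psi_n'|\le C(1+|w|)$. Since $\pi_\rho$ has a density, the corresponding $\eta$, $q$, $g$ converge on $\{\rho>0\}$. By \eqref{2.2}, \eqref{5.3}, and dominated convergence, $\mathcal I^\psi(\phi)\ge0$.

Under $(\mathcal K_a)$, take $\psi=\psi^L$ from Lemma \ref{slow}. Since $g$ is nondecreasing in $u$ and $|g_k|\le2/L$,
\[
\Delta u\,\Delta g+\tfrac2L|\Delta u||\Delta k|\ge0 .
\]
Apply Fatou's lemma to this expression. By \eqref{4.4}--\eqref{4.5} and Lemma \ref{BD},
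\[
\liminf_{\eps\to0}\mathcal T_\eps\ge\int\!\!\iint\phi(y)\,\Delta u\,\Delta g\dd\Lambda\dd t-\frac CL,
\]
with $C$ independent of $L$. Hence $\mathcal I^{\psi^L}(\phi)\ge-C/L$. On $\{|u|+k\le L\}$, the triple $(\eta,q,g)$ generated by $\psi^L$ equals $(\eta^*,q^*,u)$. Moreover, \eqref{2.2} and $|\Delta g|\le|\Delta u|+|\Delta k|$ hold uniformly in $L$. By \eqref{5.3} and dominated convergence, letting $L\to\infty$ gives \eqref{2.3} for $\psi=w^2/2$. This completes the proof of Theorems \ref{limit} and \ref{main}. \qed

\appendix
\section{Construction of the Approximate Solutions}

We prove Theorem \ref{approx} by a fractional step method, in the spirit of \cite{DCL}. Here $\eps$ is fixed, and constants may depend on it.

\emph{Step 1.} Let $\tau>0$ and $t_n=n\tau$. On $(t_{n-1},t_n)$, let $U^\tau=(\rho,m)$ be a solution given by Theorem \ref{A}, taken weakly continuous in time. At $t_n$, restart from $(\rho,m+\tau S)$, evaluated at $U^\tau(t_n-)$.

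The set $\Sigma_L$ is compact, and it is convex because $(\rho k)''>0$. So it contains the weak traces. If a state lies in $\Sigma_L$, is supported in $[-L,L]$, and has mass at most $M$, then $|S|\le CL\rho$. By the mass equation, the support spreads with speed at most $L$. A full step therefore replaces $L$ by at most $(1+C\tau)L$. Hence $\rho$, $u$, and the support are bounded on $[0,T]$, uniformly in $\tau$.

\emph{Step 2.} Let $\psi\in\mathcal C$ be convex. By Lemma \ref{max}, $\eta^\psi$ is convex and $|\eta^\psi_{mm}|\le C/\rho$. By weak lower semicontinuity, the inequality of Theorem \ref{A} holds up to $t_n-$. The restart changes $\eta^\psi$ by $\tau gS+O(\tau^2\rho)$. Thus
\begin{equation}\label{A.1}
\eta^\psi(U^\tau)_t+q^\psi(U^\tau)_x\le\tau\sum_{n\ge1}\delta_{t=t_n}\big((gS)(t_n-)+C\tau\big)
\end{equation}
in the weak sense on $[0,T)\times\R$, including the initial term.

The difference of the two sides is a nonnegative distribution, locally bounded in $W^{-1,\infty}$ uniformly in $\tau$. So $\eta^\psi_t+q^\psi_x$ is locally bounded as a measure. The same holds for every $\psi\in\mathcal C$, since such a $\psi$ is a difference of convex elements of $\mathcal C$. By Theorem \ref{B}, $U^\tau\to U$ a.e. along a subsequence.

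\emph{Step 3.} Let $\bar U^\tau(t)=U^\tau(t_n-)$ for $t\in(t_{n-1},t_n]$. The equations give $\bar U^\tau-U^\tau=O(\tau)$ in $W^{-1,\infty}(\R)$, so $\bar U^\tau\rightharpoonup U$. The energy inequality on each step gives $\int\eta^*(\bar U^\tau)\dd x\le\int\eta^*(U^\tau)\dd x$ for a.e. $t$. The function $\eta^*$ is continuous and strictly convex on $\Sigma_L$. By Jensen's inequality, the Young measure of $\bar U^\tau$ is therefore a Dirac mass, and $\bar U^\tau\to U$ in $L^1((0,T)\times\R)$.

We can now pass to the limit in \eqref{A.1}. This gives $\eta^\psi_t+q^\psi_x\le gS$, including the initial term, for all convex $\psi\in\mathcal C$. The choices $\psi=\pm1$ and $\psi=\pm w$ give the equations, and $\psi=w^2/2$ gives \eqref{2.6}. Finally, $\mu^\psi$ is linear in $\psi$, and $\frac12\|\psi''\|_\infty w^2\pm\psi$ is convex, which gives \eqref{2.5}. \qed

\begin{thebibliography}{99}
\bibitem{ACC} D. Amadori, C. Christoforou, G. Cipollone, Decay of periodic entropy solutions to Euler-alignment systems with non-constant kernel, arXiv:2606.14446.
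\bibitem{BMTX} X. Bai, Q. Miao, C. Tan, L. Xue, Global well-posedness and asymptotic behavior in critical spaces for the compressible Euler system with velocity alignment, arXiv:2207.02429.
\bibitem{BD} D. Bresch, B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, Comm. Math. Phys. 238 (2003), 211--223.
\bibitem{CCCY} J. A. Carrillo, S. R. Charles, G.-Q. Chen, D. Yuan, Global existence and nonlinear stability of finite-energy solutions of the compressible Euler-Riesz equations with large initial data of spherical symmetry, arXiv:2502.13094; see also arXiv:2607.26782.
\bibitem{CCYZ} J. A. Carrillo, G.-Q. Chen, D. Yuan, E. Zatorska, Global solutions of the one-dimensional compressible Euler equations with nonlocal interactions via the inviscid limit, arXiv:2403.08576.
\bibitem{CCTT} J. A. Carrillo, Y.-P. Choi, E. Tadmor, C. Tan, Critical thresholds in 1D Euler equations with nonlocal forces, Math. Models Methods Appl. Sci. 26 (2016), 185--206.
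\bibitem{CKW} A. Chaudhary, U. Koley, E. Wiedemann, Dissipative measure-valued solutions and weak-strong uniqueness for the Euler alignment system, arXiv:2412.09590.
\bibitem{Ch} N. Chaudhuri, Generalized solution and weak-strong uniqueness for a barotropic Euler-Riesz system, arXiv:2608.01872.
\bibitem{CHLWW} G.-Q. Chen, F. Huang, T. Li, W. Wang, Y. Wang, Global finite-energy solutions of the compressible Euler-Poisson equations for general pressure laws with large initial data of spherical symmetry, Comm. Math. Phys. 405 (2024); arXiv:2305.12615.
\bibitem{CL} G.-Q. Chen, P. G. LeFloch, Compressible Euler equations with general pressure law, Arch. Ration. Mech. Anal. 153 (2000), 221--259; Existence theory for the isentropic Euler equations, ibid. 166 (2003), 81--98.
\bibitem{CP} G.-Q. Chen, M. Perepelitsa, Vanishing viscosity limit of the Navier-Stokes equations to the Euler equations for compressible fluid flow, Comm. Pure Appl. Math. 63 (2010), 1469--1504.
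\bibitem{CTT} L. Chen, C. Tan, L. Tong, On the global classical solution to compressible Euler system with singular velocity alignment, arXiv:2007.08356.
\bibitem{CJ} Y.-P. Choi, J. Jung, Regularity theory and low Mach number limit for the fractional Euler-alignment system, arXiv:2609.12429.
\bibitem{CDS} P. Constantin, T. D. Drivas, R. Shvydkoy, Entropy hierarchies for equations of compressible fluids and self-organized dynamics, SIAM J. Math. Anal. 52 (2020), 3073--3092.
\bibitem{DCL} X. Ding, G.-Q. Chen, P. Luo, Convergence of the fractional step Lax-Friedrichs scheme and Godunov scheme for the isentropic system of gas dynamics, Comm. Math. Phys. 121 (1989), 63--84.
\bibitem{DiP} R. J. DiPerna, Convergence of the viscosity method for isentropic gas dynamics, Comm. Math. Phys. 91 (1983), 1--30.
\bibitem{GP} F. Golse, B. Perthame, Optimal regularizing effect for scalar conservation laws, Rev. Mat. Iberoam. 29 (2013), 1477--1504.
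\bibitem{LW} P. G. LeFloch, M. Westdickenberg, Finite energy solutions to the isentropic Euler equations with geometric effects, J. Math. Pures Appl. 88 (2007), 389--429.
\bibitem{LT} T. M. Leslie, C. Tan, Entropic solutions to the 1D pressureless Euler system with nonlocal interactions, arXiv:2606.04785.
\bibitem{LPS} P.-L. Lions, B. Perthame, P. E. Souganidis, Existence and stability of entropy solutions for the hyperbolic systems of isentropic gas dynamics in Eulerian and Lagrangian coordinates, Comm. Pure Appl. Math. 49 (1996), 599--638.
\bibitem{LPT} P.-L. Lions, B. Perthame, E. Tadmor, Kinetic formulation of the isentropic gas dynamics and $p$-systems, Comm. Math. Phys. 163 (1994), 415--431.
\end{thebibliography}

\end{document}
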